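\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnn}{Theorem}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MI}[1]{\mathcal{J}({#1})}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Multiplier ideals and Serre vanishing]{Multiplier ideals, nearby cycles, and Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Budur and Saito that the jumps of the multiplier ideals of a hypersurface form the lowest Hodge piece of its nearby cycles. The hard inclusion is deduced from Cartan's formula and Serre's vanishing theorem. Hodge theory, holonomicity, and direct image theorems for $\DD$-modules are not used.
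\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant regular function on a smooth complex variety $X$, and let $D$ be its divisor. The multiplier ideals $\MI{\al\cdot D}$ filter $\OO_X$ by orders of vanishing on a log resolution, see \cite{La}. Budur \cite{Bu} and Saito found that the same filtration appears in the nearby cycles of $f$, see also \cite{BS}. The purpose of this note is to prove their result by elementary means.

We recall the objects involved. The direct image of $\OO_X$ under the graph embedding $X\to X\times\CC$ is the left $\DD$-module $B=\bigoplus_{j\ge0}\OO_X\partial_t^j\delta$, where $t$ is the coordinate on $\CC$. It carries the decreasing filtration $V^\al=V^\al B$ of Malgrange and Kashiwara. For $\al\in(0,1]$, the part of the nearby cycles with monodromy eigenvalue $\exp(-2\pi i\al)$ is $\psi_f^\al\OO_X=\Gr_V^\al B$. Its Hodge filtration is by definition induced by the order in $\partial_t$, see \cite{Sa}. In the indexing of \cite{Bu}, the lowest piece is
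\begin{equation}\label{hodge}
F_1\psi_f^\al\OO_X=\frac{\OO_X\delta\cap V^\al}{\OO_X\delta\cap V^{>\al}}.
\end{equation}

\begin{theoremnn}[Budur, Saito]
For every $\al>0$ and $0<\eps\ll1$,
\begin{equation}\label{strong}
\OO_X\delta\cap V^\al=\MI{(\al-\eps)\cdot D}\,\delta,\qquad
\OO_X\delta\cap V^{>\al}=\MI{\al\cdot D}\,\delta.
\end{equation}
In particular, for $\al\in(0,1]$ the map $h\mapsto h\delta$ gives an identification
$$\frac{\MI{(\al-\eps)\cdot D}}{\MI{\al\cdot D}}=F_1\psi_f^\al\OO_X.$$
\end{theoremnn}

The proofs in \cite{Bu} and \cite{BS} start from the $V$-filtration of a normal crossing divisor and descend to $X$ by the direct image theory of mixed Hodge modules. Hodge theory also underlies the related results of \cite{DLY} and \cite{DY}. The most elementary earlier proof that we know is due to Dirks and Musta\c{t}\u{a} \cite{DM}. There the inclusions $\subset$ in (\ref{strong}) come from a short integration by parts. The work lies in the inclusions $\supset$, which are obtained by the method of Kashiwara \cite{Ka} and Lichtin \cite{Li}: one computes $b$-functions on a log resolution, takes the direct image of a $\DD$-module, bounds its characteristic variety, and uses symplectic geometry to show that a certain quotient is holonomic. Wu \cite[\S4]{Wu} has recently reproved Lichtin's theorem, using instead the nearby cycles of Beilinson and Bernstein and the compatibility of duality with proper direct images.

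Our contribution is the proof of Lemma \ref{exist} below, which replaces all of this by a computation with differential forms over a commutative ring. Cartan's formula lets us raise the order of vanishing of a twisted de Rham class as far as we like. Once the order is high enough, Serre vanishing represents the class by a global form, and this is the functional equation we need. About $V$ we use only its definition. Nor is anything hidden in the existence of $V$: its construction \cite{Ma} rests on a Bernstein--Sato equation with negative rational roots, which is the case $h=1$, $N=1$ of Lemma \ref{exist}, and the proof of that lemma does not involve $V$.

{\it Acknowledgement.} Lemma \ref{formal} is a variant of Sabbah's description of $V$ \cite{Sab}. Lemma \ref{root} is the argument of Koll\'ar \cite[Theorem 10.6]{Ko}, as adapted in \cite{ELSV} and \cite{DM}. The division of the proof into three lemmas follows \cite{DM}, and the statement of Lemma \ref{exist} is a form of the bounds in \cite{Li} and \cite{DM}. The first step in its proof is the classical residue argument of \cite{De} and \cite[\S2]{EV}. Logarithmic complexes close to ours resolve the $V$-filtration of a normal crossing divisor in \cite[Theorem 4.1]{CM}, and localization in $s$ is also used in \cite{Wu}. Logarithmic de Rham complexes were combined with Serre vanishing, in positive characteristic, by Hara \cite{Ha}.

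\section{Proof of the Theorem}

By (\ref{hodge}) it is enough to prove (\ref{strong}), which is a local statement. So we assume that $X$ is affine of dimension $n$, with functions $x_1,\ldots,x_n$ whose differentials form a basis of $\Omega_X^1$. Let $\partial_1,\ldots,\partial_n$ be the dual vector fields and put $dx=dx_1\wedge\ldots\wedge dx_n$. We identify quasi-coherent sheaves on $X$ with their global sections.

Put $s=-\partial_tt$. The filtration $(V^\al)_{\al\in\RR}$ of $B$ is decreasing and exhaustive, and for some integer $\ell>0$ it is constant on each interval $(j/\ell,(j+1)/\ell]$, $j\in\ZZ$. Its defining properties are the following, see \cite[\S3.1]{Sa} or \cite[\S3.2]{CDM}:
\begin{enumerate}
\item[(a)] each $V^\al$ is a finitely generated $\DD_X\langle s,t\rangle$-module;
\item[(b)] $\partial_tV^\al\subset V^{\al-1}$ and $tV^\al\subset V^{\al+1}$, the latter being an equality for $\al>0$;
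\item[(c)] $s+\al$ is nilpotent on $\Gr_V^\al B=V^\al/V^{>\al}$.
\end{enumerate}
As in \cite{Ma}, we regard $B$ as a submodule of $M=\OO_X[1/f,s]f^s$ by sending $\partial_t^j\delta$ to $(-1)^js(s-1)\cdots(s-j+1)f^{s-j}$. In particular $\delta=f^s$. The operators act on $M$ by
$$\partial_j(uf^s)=\Big(\partial_ju+su\frac{\partial_jf}{f}\Big)f^s,\qquad
t\big(u(s)f^s\big)=u(s+1)f^{s+1}.$$

By \cite{Hi} there is a composition $\mu:Y\to X$ of blow-ups, with smooth centers lying over $D$, such that $\mu^*D=\sum a_iE_i$ has simple normal crossing support $E=\sum E_i$. We omit $\mu^*$ when pulling back functions and forms. There is an effective divisor $G$ with support exactly $E$ such that $\OO_Y(-G)$ is ample. Indeed, on the affine variety $X$ one can take $D$ itself, and after each blow-up one takes a large multiple of the pull-back of the previous divisor plus the new exceptional divisor.

Fix $0\ne h\in\OO_X$ and put
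$$m_i=1+\ord_{E_i}(h\,dx),\qquad c=\min_i\frac{m_i}{a_i},$$
where $h\,dx$ is viewed as an $n$-form on $Y$, and $c=\infty$ if $D=0$. By definition, $\MI{\al\cdot D}=\mu_*\OO_Y(K_{Y/X}-\lfloor\al\cdot\mu^*D\rfloor)$, where $K_{Y/X}$ is the divisor of $dx$ on $Y$. So $h\in\MI{\al\cdot D}$ means $c>\al$, and $h\in\MI{(\al-\eps)\cdot D}$ means $c\ge\al$. Hence both equalities in (\ref{strong}) follow if, for all $\al>0$,
\begin{equation}\label{goal}
hf^s\in V^\al\iff c\ge\al.
\end{equation}

We compare the two sides of (\ref{goal}) through the functional equations
\begin{equation}\label{fe}
b(s)\,hf^s\in\DD_X[s]f^{s+N},\qquad 0\ne b\in\CC[s],
\end{equation}
where $N\ge0$ is an integer. By Lemma \ref{formal}, $hf^s\in V^\al$ if and only if for every $N$ there is a solution $b$ with all its roots in $(-\infty,-\al]$. If $c\ge\al$, Lemma \ref{exist} provides such solutions. If $c<\al$, Lemma \ref{root} rules them out for $N>2c$. Thus the three lemmas prove the Theorem.

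\begin{lemma}\label{formal}
Let $\al>0$. Then $hf^s\in V^\al$ if and only if, for every $N\ge 0$, (\ref{fe}) has a solution $b$ whose roots lie in $(-\infty,-\al]$.
\end{lemma}

\begin{proof}
Put $L_N=\DD_X[s]f^{s+N}$ for $N\in\ZZ$. These modules exhaust $M$, and $tL_N=L_{N+1}\subset L_N$. By (a), for a large integer $e$ we have $V^1\subset L_{-e}$ and $L_0\subset V^{-e}$. Applying $t^{N+e}$ and using (b), we get
$$V^{N+e+1}\subset L_N,\qquad L_{N+e}\subset V^N\qquad(N\ge0).$$
If $hf^s\in V^\al$, then by (c) a product of factors $s+\beta$ with $\beta\ge\al$ sends $hf^s$ into $V^{N+e+1}$, hence into $L_N$.

If $hf^s\notin V^\al$, it has a nonzero class in $\Gr_V^\beta B$ for some $\beta<\al$. By (c), a polynomial $b$ with roots in $(-\infty,-\al]$ acts invertibly on $\Gr_V^\beta B$. So for $N\ge\al$ the element $b(s)hf^s$ is not in $V^N$, hence not in $L_{N+e}$.
\end{proof}

\begin{lemma}\label{exist}
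For every $N\ge0$, (\ref{fe}) has a solution $b$ which is a product of factors $a_is+m$ with integers $m\ge m_i$. In particular, its roots lie in $(-\infty,-c]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring obtained from $\CC[s]$ by inverting all these factors, and let $S=\Lambda[\xi_1,\ldots,\xi_n]$ be a polynomial ring over it. We treat the elements of $S$ as constants. Then
$$\theta=s\,\frac{df}{f}-\sum_j\xi_j\,dx_j$$
is a closed logarithmic form on $Y$. So each integral divisor $A=\sum r_iE_i$ gives a complex of Zariski sheaves of $S$-modules, in degrees $0,\ldots,n$,
$$C_A=S\otimes_\CC\Omega_Y^\bullet(\log E)(-A),\qquad\nabla=d+\theta\wedge.$$
Put $\Delta=\sum m_iE_i$. By the definition of the $m_i$, the form $h\,dx$ is a global section of the top term $C_\Delta^n$. It therefore has a class in $\hyp^n(Y,C_\Delta)$.

{\it Step 1. For $A\ge\Delta$, the inclusion $C_A\subset C_\Delta$ is a quasi-isomorphism.} By induction it suffices to show that $C_A/C_{A+E_i}$ is exact whenever $A\ge\Delta$. Near a point of $E_i$, take coordinates $y_1,\ldots,y_n$ with $E_i=\{y_1=0\}$ and $E=\{y_1\cdots y_\nu=0\}$. The contraction $\iota_v$ with $v=y_1\,\partial/\partial y_1$ preserves $C_A$ and $C_{A+E_i}$, and Cartan's formula gives
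$$\nabla\iota_v+\iota_v\nabla=\Lie_v+\theta(v).$$
The operator $\Lie_v$ kills the basis $dy_k/y_k$ $(k\le\nu)$, $dy_k$ $(k>\nu)$ of $\Omega^1_Y(\log E)$. It multiplies the monomial equation of $A$ by $r_i$, and it maps $\OO_Y$ into $y_1\OO_Y$. Also $\theta(v)\equiv a_is$ modulo $y_1$. So on $C_A/C_{A+E_i}$ the right-hand side is multiplication by $a_is+r_i$, a unit of $\Lambda$. Since this unit is locally homotopic to zero, the quotient is exact.

{\it Step 2. On $U=Y\setminus E\cong X\setminus D$ we can write}
\begin{equation}\label{exact}
h\,dx=w+\nabla\eta,\qquad w\in S\otimes f^N\OO_X\,dx,\quad\eta\in S\otimes\Gamma(U,\Omega_U^{n-1}).
\end{equation}
Take $A=kG$ with $k\gg0$. Then $A\ge\Delta$ and $A\ge K_{Y/X}+E+N\mu^*D$. The second inequality says that $\Omega_Y^n(\log E)(-A)\subset f^N\OO_Y\,dx$, so
$$\Gamma(Y,C_A^n)\subset S\otimes f^N\OO_X\,dx.$$
Since $Y$ is proper over the affine variety $X$ and $\OO_Y(-G)$ is ample, Serre's vanishing theorem \cite[III.5.3]{Har} gives, for $k\gg0$,
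$$H^q\big(Y,\Omega_Y^p(\log E)(-kG)\big)=0\qquad\text{for all }q>0\text{ and all }p.$$
The terms of $C_A$ are direct sums of these sheaves, so they have no higher cohomology either. Thus every class in $\hyp^n(Y,C_A)$ is represented by a global section of $C_A^n$. By Step 1, some $w\in\Gamma(Y,C_A^n)$ has the same class as $h\,dx$ in $\hyp^n(Y,C_\Delta)$. Now restrict to $U$. As $U$ is affine, hypercohomology there is also computed by global sections, and (\ref{exact}) follows.

{\it Step 3. Substitute $\partial_j$ for $\xi_j$.} The $\partial_j$ commute with each other and with $s$, so $M_\Lambda=\Lambda\otimes_{\CC[s]}M$ is an $S$-module on which $\xi_j$ acts as $\partial_j$. Define an $S$-linear map
$$\pi:S\otimes_\CC\Gamma(U,\Omega_U^n)\to M_\Lambda,\qquad
\pi(Q\otimes u\,dx)=Q\cdot(uf^s).$$
Let $\sigma_j$ be the contraction of $dx$ with $\partial_j$. For $u\in\OO_X[1/f]$ we have
$$\pi\big(\nabla(u\sigma_j)\big)=\Big(\partial_ju+su\frac{\partial_jf}{f}\Big)f^s-\partial_j(uf^s)=0.$$
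Since $\eta$ is an $S$-linear combination of such forms $u\sigma_j$, we get $\pi(\nabla\eta)=0$. So (\ref{exact}) gives $hf^s=\pi(w)\in\Lambda\cdot\DD_X[s]f^{s+N}$. As $M$ has no $\CC[s]$-torsion, clearing denominators proves the lemma.
\end{proof}

\begin{lemma}\label{root}
If $N>2c$, every solution $b$ of (\ref{fe}) satisfies $b(-c)=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $m_i/a_i=c$. Let $\varphi\ge0$ be a $C^\infty$ function with compact support on $X$ which is positive at some point of $\mu(E_i)$. Let $|dx|^2$ be the Euclidean volume form in the coordinates $x_j$, and put
$$I(s)=\int_X|h|^2|f|^{2s}\varphi\,|dx|^2.$$
Pull the integrand back to $Y$, where it still has compact support. In local coordinates in which $y_k$ defines $E_k$, it is
$$|u_1|^2|u_2|^{2s}\,\varphi\,\prod_k|y_k|^{2(a_ks+m_k-1)}\,|dy|^2.$$
Here the product is over the components $E_k$ meeting the chart, $u_2$ is a unit, and $u_1$ is holomorphic and not identically zero on any $E_k$. Hence $I(s)$ converges and is holomorphic for $\re s>-c$. At $s=-c$ the integral diverges along $E_i$, so by Fatou's lemma $I(s)\to\infty$ as $s$ decreases to $-c$.

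Write $b(s)hf^s=P(s)f^{s+N}$ with $P\in\DD_X[s]$. Since $\partial_j|f|^{2s}=s(\partial_jf/f)|f|^{2s}$, we have
$$b(s)\,h|f|^{2s}=P(s)\big(f^N|f|^{2s}\big)$$
on $X\setminus D$. For $\re s\gg0$ the function $f^N|f|^{2s}$ is continuously differentiable up to the order of $P$, and the identity holds on all of $X$. Multiplying by $\bar h\varphi$ and integrating by parts, we obtain
$$b(s)I(s)=\int_Xf^N|f|^{2s}\,P(s)^*(\bar h\varphi)\,|dx|^2,$$
where $P(s)^*\in\DD_X[s]$ is the transpose of $P(s)$. The right-hand side is holomorphic on the half-plane $\re s>-N/2$, which contains $-c$. So the equality persists for $\re s>-c$, and $b(s)I(s)$ stays bounded as $s$ decreases to $-c$. Therefore $b(-c)=0$.
\end{proof}

\begin{thebibliography}{ELSV}

\bibitem[Bu]{Bu} N. Budur, \emph{Multiplier ideals and filtered D-modules}, arXiv:math/0305247.

\bibitem[BS]{BS} N. Budur and M. Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. 14 (2005), 269--282.

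\bibitem[CDM]{CDM} Q. Chen, B. Dirks, and M. Musta\c{t}\u{a}, \emph{An introduction to $V$-filtrations}, arXiv:2402.07816.

\bibitem[CM]{CM} Q. Chen and M. Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[DLY]{DLY} D. Davis, A. C. L\H{o}rincz, and R. Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

\bibitem[DY]{DY} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DM]{DM} B. Dirks and M. Musta\c{t}\u{a}, \emph{Upper bounds for roots of $b$-functions, following Kashiwara and Lichtin}, Publ. Res. Inst. Math. Sci. 58 (2022), 693--712.

\bibitem[ELSV]{ELSV} L. Ein, R. Lazarsfeld, K. E. Smith, and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004), 469--506.

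\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Ha]{Ha} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976/77), 33--53.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li]{Li} B. Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}, Ark. Mat. 27 (1989), 283--304.

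\bibitem[Ma]{Ma} B. Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque 101--102 (1983), 243--267.

\bibitem[Sab]{Sab} C. Sabbah, \emph{$\DD$-modules et cycles \'evanescents (d'apr\`es B. Malgrange et M. Kashiwara)}, Travaux en Cours 24, Hermann, 1987, 53--98.

\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[Wu]{Wu} L. Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\end{thebibliography}

\end{document}
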